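\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ct}{ct}
\newcommand{\stat}[2]{\par\bigskip\noindent{\bf #1.}$-$ {\em #2}\par\medskip}

\begin{document}

\title[Exact counting of cubic fields]
{Flat coverings and exact counting of cubic fields in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11Y40; Secondary 11R16, 11R29, 11P21, 11Y16.}

\begin{abstract}
Belabas showed that the cubic fields of absolute discriminant at most $X$
can be listed in time $X^{1+\eps}$, which is essentially the length of the
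list. We prove that their exact number can be computed, deterministically
and unconditionally, in time $X^{2/3+\eps}$. The same holds for the total
number of $3$-torsion elements in the class groups of the quadratic fields
of absolute discriminant at most $X$. The main tool is an algorithm which
counts the lattice points of a semialgebraic subset of an $n$-dimensional
box containing $N$ lattice points in time $N^{(n-1)/(n+1)+\eps}$, up to a
factor polynomial in the length of the input.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a positive integer. For each choice of sign, we denote by:\par
-- $N^{\pm}(X)$ the number of isomorphism classes of cubic fields $F$ with
$0<\pm\Disc F\leqslant X$;\par
-- $T^{\pm}(X)$ the sum of the numbers $\#{\rm Cl}(F)[3]$, where $F$ runs
over the quadratic fields with $0<\pm\Disc F\leqslant X$.\par
\noindent
By the theorems of Davenport and Heilbronn \cite{DH}, both are asymptotic
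to positive multiples of $X$. An algorithm which lists the objects being
counted therefore takes at least linear time. The problem we consider is
whether the exact values can be found in time $X^{1-\delta}$ for some
$\delta>0$.

All our algorithms are deterministic, and time is measured on a random
access machine with logarithmic cost. A bound involving $\eps$ means that
for each $\eps>0$ there is an algorithm satisfying it, with an implied
constant depending on $\eps$.

\stat{Theorem 1}{The integers $N^{\pm}(X)$ can be computed in time
${\rm O}(X^{2/3+\eps})$.}

\stat{Theorem 2}{The integers $T^{\pm}(X)$ can be computed in time
${\rm O}(X^{2/3+\eps})$.}

Both theorems rest on a general result about lattice points.

\stat{Definition}{A subset of $\R^n$ {\rm has complexity at most $\kappa$}
if it is given by a Boolean condition on the signs of at most $\kappa$
polynomials with integer coefficients, of degree at most $\kappa$. A
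{\rm box} is a set $\prod_i[-A_i,A_i]$, where the $A_i$ are non-negative
integers, called its {\rm half-sides}.}

\stat{Theorem 3}{Fix $n\geqslant1$ and $\kappa$. Let $S\subset\R^n$ be a
set of complexity at most $\kappa$, let $\cB$ be a box and let $\Lambda$ be
a subgroup of finite index of $\Z^n$, given by a basis. Put
$N=\#(\Lambda\cap\cB)$ and let $\ell$ be the binary length of these data.
Then $\#(\Lambda\cap\cB\cap S)$ can be computed in time
$$
{\rm O}\big(N^{\frac{n-1}{n+1}+\eps}\,\ell^{{\rm O}(1)}\big).
$$}

No convexity, smoothness or curvature is assumed in theorem 3, and the bound
does not depend on the shape of the lattice. The theorem is proved in
section~1. We cover the boundary of $S$ by a bounded number of flat
parallelepipeds, turn each of them into a box by lattice reduction, and
repeat.

\medskip
In section 2, we apply it with $n=4$ to binary cubic forms. This counts all
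cubic rings of non-zero discriminant, with their usual weights, in time
${\rm O}(X^{3/5+\eps})$. Section 3 contains two exact sieve identities. They
use the passage from a ring to its overrings, in the manner of Bhargava,
Shankar and Tsimerman \cite{BST}. Theorem 1 is deduced in section 4. Theorem
2 requires in addition a fast way of listing the forms which have a triple
zero modulo a large integer. It is proved in section 5.

\medskip
To our knowledge, the best earlier bound in theorems 1 and 2 was
${\rm O}(X^{1+\eps})$, given by the enumeration algorithm of Belabas
\cite{Bel}. Much faster exact counts were known for abelian fields
\cite{Coh1} and for dihedral fields with a fixed quadratic resolvent
\cite{Coh2}, where explicit Dirichlet series are available; see \cite{CDO}
for a survey. The exponent $2/3$ is also that of the error terms obtained by
Bhargava, Taniguchi and Thorne \cite{BTT} in the asymptotic formulas for
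$N^\pm$ and $T^\pm$. Our balance between small and large moduli parallels
theirs, with theorem 3 in the place of Landau's method.

For $n=2$, the exponent $1/3$ in theorem 3 is familiar from the computation
of divisor sums (see for instance \cite{Sla}). For general $n$, it is the
exponent in Andrews' bound for the number of vertices of a lattice polytope
\cite{And}. The use of lattice reduction on thin boxes covering a curve or a
hypersurface is due to Elkies \cite{Elk}, who applied it to list rational
points lying close to them. Our results are asymptotic: the constants in
section 1 are very large, and we make no claim about practical running
times.

\section*{{\S 1.} Lattice points in a semialgebraic set}

\subsection*{1.0}{\bf Assumptions and notations}

\smallskip
The integers $n$ and $\kappa$ are fixed. We denote by $c_0,c_1,\dots$
positive integers depending only on them. The following results will be
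used.\par
$a)$ (Barvinok \cite{Bar}) In fixed dimension, the integer points of a
rational polytope can be counted in polynomial time.\par
$b)$ (Lenstra, Lenstra and Lov\'asz \cite{LLL}) Given a positive definite
rational quadratic form on $\Z^n$, one can compute in polynomial time a
basis of $\Z^n$, the product of whose lengths is at most $2^{n(n-1)/4}$
times the covolume.\par
$c)$ (Tarski; see \cite{BPR}, chapter 2) A first order formula over $\R$
with rational coefficients is equivalent to such a formula without
quantifiers. In particular, a fixed formula can be evaluated at rational
values of its free variables in polynomial time.\par
$d)$ (Yomdin and Gromov; see \cite{BN}, theorem 1) The set of zeros in
$[-1,1]^n$ of a non-zero real polynomial is the union of the images of a
bounded number of maps $]0,1[^{n-1}\to\R^n$ of class $C^2$, whose first and
second derivatives are bounded. These bounds depend only on $n$ and on the
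degree.

\subsection*{1.1}{\bf Turning a parallelepiped into a box}

\smallskip
Let $\cP$ be a rational parallelepiped of dimension $n$ centred at $0$. It
is the unit ball of a norm $\|x\|=\max_i|\lambda_i(x)|$, where
$\lambda_1,\dots,\lambda_n$ are rational linear forms. We apply $b)$ to
$\sum\lambda_i^2$. In the resulting basis $b_1,\dots,b_n$ of $\Z^n$, the
distance from each vector to the span of the others is at least
$2^{-n(n-1)/4}$ times its length, by Hadamard's inequality. Hence
\begin{equation}\label{reduced}
\max_i|y_i|\,\|b_i\|\leqslant c_1\Big\|\sum_i y_ib_i\Big\|
\qquad(y\in\R^n).
\end{equation}

\stat{Lemma 1}{Given $\cP$ and $x\in\Q^n$, one can compute in polynomial
time a point $z\in\Z^n$ and positive integers $M_i$ such that
$$
x+\cP\subset\Big\{z+\sum_i y_ib_i~\Big|~|y_i|\leqslant M_i\Big\}
\quad\hbox{and}\quad \prod_iM_i\leqslant c_2\,\#(\cP\cap\Z^n).
$$}

Let $m_i$ be the integer part of $1/(n\|b_i\|)$. The points $\sum y_ib_i$
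with $|y_i|\leqslant m_i$ lie in $\cP$, so
$\prod(m_i+1)\leqslant\#(\cP\cap\Z^n)$. By \eqref{reduced}, the coordinates
of any point of $\cP$ satisfy $|y_i|\leqslant c_1n(m_i+1)$. We obtain $z$ by
rounding the coordinates of $x$ in the basis $(b_i)$, and we take
$M_i=(c_1n+1)(m_i+1)$.

\subsection*{1.2}{\bf Covering a hypersurface by plates}

\smallskip
Let $K\geqslant2$ be an integer, and let $c_3\geqslant n$ be a constant, to
be chosen in the next lemma. We call {\em plate} a set $x+\cP$, where
$x\in K^{-2}\Z^n\cap[-1,1]^n$ and where $\cP$ is defined by
$$
|u_j|\leqslant c_3K^{-1}\quad(j\ne i),\qquad
\Big|u_i-\sum_{j\ne i}t_ju_j\Big|\leqslant c_3K^{-2},
$$
for some index $i$ and some $t_j\in K^{-1}\Z\cap[-1,1]$. For a given $K$
there are finitely many plates. They satisfy
\begin{equation}\label{plate}
{\rm vol}(\cP)=(2c_3)^nK^{-n-1},\qquad [-K^{-2},K^{-2}]^n\subset\cP .
\end{equation}

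\stat{Lemma 2}{One can choose $c_3$, independently of $K$, so that the zeros
in $[-1,1]^n$ of any non-zero polynomial $P\in\Q[u_1,\dots,u_n]$ of degree
at most $\kappa^2$ are covered by at most $c_3K^{n-1}$ plates. For fixed
$K$, such a covering can be computed from $P$ in polynomial time.}

Let $\varphi$ be one of the maps given by $d)$. We cut its domain into
$K^{n-1}$ cubes of side $1/K$. On such a cube, with centre $v_0$, Taylor's
formula gives
$$
\varphi(v)-\varphi(v_0)=d\varphi_{v_0}(v-v_0)+{\rm O}(K^{-2})
={\rm O}(K^{-1}).
$$
The rank of $d\varphi_{v_0}$ is less than $n$, so some non-zero linear form
$\lambda$ vanishes on its image. After division by a coefficient of largest
absolute value, we have $\lambda(u)=u_i-\sum_{j\ne i}t_ju_j$ with
$|t_j|\leqslant1$. Then
$\lambda(\varphi(v)-\varphi(v_0))={\rm O}(K^{-2})$ on the cube. This remains
true when we round the $t_j$ to multiples of $K^{-1}$ and the coordinates of
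$\varphi(v_0)$ to multiples of $K^{-2}$. The image of the cube thus lies in
one plate if $c_3$ is large enough, and the first assertion follows.

For each family of plates, the statement that it covers the zeros of $P$ in
$[-1,1]^n$ is a fixed first order formula in the coefficients of $P$. There
are finitely many families, and we test all of them by $c)$.

\subsection*{1.3}{\bf Proof of theorem 3}

\smallskip
Put $\theta_0=0$ and $\theta_n=(n-1)/(n+1)$ for $n\geqslant1$. This sequence
is non-decreasing. We may assume $\eps<1$.

A {\em problem} of dimension $n$ consists of a set $S\subset\R^n$ of
complexity at most $\kappa$, of positive integers $M_1,\dots,M_n$, and of a
set $\Pi$ defined by a Boolean formula in affine inequalities with integer
coefficients. The number of these inequalities is not bounded. We always add
the conditions $|y_i|\leqslant M_i$ to the definition of $\Pi$. The
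{\em size} of the problem is $V=\prod M_i$ and its {\em answer} is
$\#(\Z^n\cap\Pi\cap S)$.

Given the data of theorem 3, we restrict to the subspace spanned by $\cB$,
choose a basis of the part of $\Lambda$ lying in it, and apply lemma 1 to
$\cB$. We get a problem of dimension at most $n$ and size at most $c_2N$,
whose answer is the required number.

We solve problems recursively. Those of dimension $0$ are trivial. In
dimension $n\geqslant1$ we use an integer $K$, depending only on $n$,
$\kappa$ and $\eps$, which is specified below. There are two cases.

\smallskip
(i) {\em Some $M_i$ is less than $K^2$.} We give $y_i$ each of its integer
values in turn. This yields at most $2K^2$ problems of dimension $n-1$ and
size at most $V$. We add their answers.

\smallskip
(ii) {\em All the $M_i$ are at least $K^2$.} Let $P$ be the product of the
non-zero polynomials in the definition of $S$. We apply lemma 2 in the
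coordinates $u_i=y_i/M_i$. Back in the coordinates $y_i$, we get
parallelepipeds $\Pi_j=x_j+\cP_j$, for $1\leqslant j\leqslant J$ with
$J\leqslant c_3K^{n-1}$, which cover the zeros of $P$ in $\Pi$.

We first count the points of $\Z^n\cap\Pi\cap S$ outside all the $\Pi_j$.
Consider all the affine forms which occur in the definitions of $\Pi$ and of
the $\Pi_j$, and let $m$ be their number. Their signs divide $\R^n$ into
${\rm O}(m^n)$ non-empty convex cells. By linear programming, adding one form
at a time, we list these cells and a rational point in each of them in
polynomial time. The set $\Pi\smallsetminus\bigcup\Pi_j$ is a union of
cells. Each of these is connected and contains no zero of $P$, so it is
contained in $S$ or disjoint from $S$. Its chosen point tells us which. We
count its integer points by $a)$, after replacing each strict inequality
$\lambda>0$ by $\lambda\geqslant1$.

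It remains to count, for each $j$, the integer points of $S$ in
$$
\Pi\cap\Pi_j\smallsetminus(\Pi_1\cup\dots\cup\Pi_{j-1}).
$$
Lemma 1, applied to $\Pi_j$, gives an affine automorphism of $\Z^n$ which
turns this into a single new problem of dimension $n$. Since
$M_i\geqslant K^2$, the set $\cP_j$ contains $[-1,1]^n$ by \eqref{plate}.
The unit cubes centred at its integer points therefore lie in $2\cP_j$, and
$$
\#(\cP_j\cap\Z^n)\leqslant2^n\,{\rm vol}(\cP_j)=(4c_3)^nK^{-n-1}V .
$$
Hence each new problem has size at most $c_4K^{-n-1}V$.

\smallskip
Since $(n+1)\theta_n=n-1$, we can choose $K$ so large that
$$
c_4K^{-n-1}\leqslant\tfrac12\quad\hbox{and}\quad
c_3K^{n-1}\big(c_4K^{-n-1}\big)^{\theta_n+\eps}\leqslant\tfrac12 .
$$
We claim that the total number of problems met in the recursion is at most
$\Gamma_nV^{\theta_n+\eps}$, where $\Gamma_0=1$ and
$\Gamma_n=1+2K^2\Gamma_{n-1}$. We use induction on $n$, and then on $V$. In
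case (i), the claim follows from $\theta_{n-1}\leqslant\theta_n$. In case
(ii), the number is at most $1+\frac12\Gamma_nV^{\theta_n+\eps}$, which
suffices since $\Gamma_n\geqslant2$.

Finally, the depth of the recursion is at most $n+\log_2V={\rm O}(\ell)$.
Each step adds a bounded number of inequalities and makes one affine
substitution. These are computed from the $M_i$ and the plates alone, so
their lengths are polynomial in $\log(2V)$. As the degrees are bounded, the
lengths of the coefficients increase only additively, by a polynomial in
$\ell$, at each step. Every problem met thus has length polynomial in $\ell$
and requires polynomial time, apart from its recursive calls. This proves
theorem 3.

\subsection*{1.4}{\bf Discarding degenerate points}

\stat{Proposition 1}{In theorem 3, suppose that we are also given a
homogeneous polynomial $P$ with integer coefficients, of degree $e$ with
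$1\leqslant e\leqslant\kappa$, which has no zero on $S$. Then $N$ can be
replaced in the time bound by $1+N^*$, where $N^*$ is the number of
$x\in\Lambda\cap c_0\cB$ such that $P(x)\ne0$.}

As before we work in the span of $\cB$. We compute a basis $(b_i)$ of the
lattice satisfying \eqref{reduced} for the norm with unit ball $\cB$. The
set $\Lambda\cap\cB$ lies in the span $W$ of those $b_i$ for which
$\|b_i\|\leqslant c_1$. If $P$ vanishes identically on $W$, the answer is
$0$.

Otherwise, some combination $x_0$ of these $b_i$ with coefficients in
$\{0,\dots,e\}$ satisfies $P(x_0)\ne0$. For any $x$, the polynomial
$t\mapsto P(x+tx_0)$ has degree $e$ and leading coefficient $P(x_0)$. It is
therefore non-zero at some $t\in\{0,\dots,e\}$. With $c_0=1+n\kappa^2c_1$,
this gives $N\leqslant(e+1)N^*$, and we apply theorem 3.

\section*{{\S 2.} Sums over classes of binary cubic forms}

\subsection*{2.0}{\bf Assumptions and notations}

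\smallskip
We identify the form $f=ax^3+bx^2y+cxy^2+dy^3$ with the point $(a,b,c,d)$.
Its discriminant is
$$
\Disc f=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd .
$$
We call $f$ {\em non-degenerate} if $\Disc f\ne0$; this implies
$(a,b)\ne(0,0)$. If $f$ is integral, $\ct(f)$ is the gcd of its
coefficients. The group $\GL_2(\Z)$ acts by
$(\gamma f)(x,y)=f((x,y)\gamma)/\det\gamma$.

A cubic ring is a commutative ring which is free of rank $3$ over $\Z$. The
Delone-Faddeev correspondence $f\mapsto\cO(f)$ is a bijection from the
orbits of integral forms to the isomorphism classes of cubic rings. It
preserves discriminants and identifies the stabilizer of $f$ with
$\Aut\cO(f)$ (\cite{BST}, theorem 9 and propositions 10 and 12).

From now on, $Y$ is an integer with $1\leqslant Y\leqslant X$, and the value
of $\eps$ may change from line to line. Logarithms, and divisor functions of
integers of size $X^{{\rm O}(1)}$, are absorbed in $X^\eps$.

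\subsection*{2.1}{\bf A semialgebraic weight}

\smallskip
Put $f_+=x^3-3xy^2$ and $f_-=x^3+xy^2$. Their discriminants are $108$ and
$-4$. A real form $f$ with $\pm\Disc f>0$ can be written as $f_\pm((x,y)g)$
with $g\in\GL_2(\R)$, and then $\Disc f=(\det g)^6\Disc f_\pm$.

A linear substitution which fixes $f_\pm$ has determinant $1$ or $-1$. It
also preserves $x^2+y^2$ up to a scalar, since this form is proportional to
the Hessian of $f_+$ and is the irreducible quadratic factor of $f_-$. Such
a substitution is therefore orthogonal. It follows that the positive
definite form
$$
Q_f(x,y)=|(x,y)g|^2=s^2\big((x+\xi y)^2+\eta^2y^2\big)\qquad(s,\eta>0)
$$
depends only on $f$. We have $Q_{\gamma f}(x,y)=Q_f((x,y)\gamma)$ for
$\gamma\in\GL_2(\Z)$, and $|\det g|=s^2\eta$. By 1.0, $c)$, the functions
$\xi$ and $\eta$ of $f$ are semialgebraic and defined over $\Q$.

We call $f$ {\em low} if $|\xi|\leqslant\frac12$ and
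$\frac12\leqslant\eta\leqslant2$, and {\em high} if $\eta>2$. By Gauss
reduction of $Q_f$, each non-degenerate orbit contains a low form or a high
form. If $(x,y)$ is the first row of $\gamma$, we have
$\eta(\gamma f)=s^2\eta/Q_f(x,y)$. Hence
\begin{equation}\label{height}
\eta(\gamma f)=\eta(f)\ \hbox{ if } y=0,\qquad
\eta(\gamma f)\leqslant1/\eta(f)\ \hbox{ if } y\ne0 .
\end{equation}
In particular, no orbit contains forms of both kinds. We define a function
$w$ on $\R^4$ as follows:\par
-- if $f$ is low, $1/w(f)$ is the number of $\gamma\in\GL_2(\Z)$ such that
$\gamma f$ is low;\par
-- if $f$ is high, $a\ne0$ and $-\frac12\leqslant\xi<\frac12$, then
$w(f)=\frac14$;\par
-- if $f$ is high, $a=0$ and $0\leqslant c<2|b|$, then $w(f)=\frac14$;\par
-- in all other cases, $w(f)=0$.\par
\noindent
For low $f$, the forms $s^{-2}Q_f$ lie in a compact set of positive definite
forms, so the matrices $\gamma$ in the first case belong to a fixed finite
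set. Thus $w$ takes finitely many rational values, each on a semialgebraic
set defined over $\Q$.

\stat{Lemma 3}{The sum of $w$ over the orbit of a non-degenerate integral
form $f$ is $1/\#\Aut\cO(f)$.}

Let $G$ be the stabilizer of $f$. If the orbit contains $m\geqslant1$ low
forms, each of them has weight $1/(m\,\#G)$, and the lemma holds.

Otherwise, we may assume that $f$ is high. Let $U'$ be the group of matrices
with first row $\pm(1,0)$. By \eqref{height}, $G$ is contained in $U'$ and
the set of high forms in the orbit is $U'f$. The substitutions
$x\mapsto x+my$, for $m\in\Z$, form a normal subgroup $U$ of index $4$ in
$U'$. They replace $\xi$ by $\xi+m$, so $U\cap G$ is trivial and $U'f$
consists of $4/\#G$ orbits of $U$. These substitutions fix $a$. When $a=0$,
they fix $b\ne0$ and replace $c$ by $c+2bm$. Each orbit of $U$ in $U'f$
therefore contains exactly one form of non-zero weight, and this weight is
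$\frac14$.

\subsection*{2.2}{\bf Cutting the support into boxes}

\stat{Proposition 2}{Fix a sign. One can compute, in time polynomial in
$\log 2Y$, a family of ${\rm O}(\log 2Y)$ boxes $\cB$ and functions $w_\cB$
with the following properties.\par
$a)$ For $f\in\Z^4$, the sum of the $w_\cB(f)$ is $w(f)$ if
$0<\pm\Disc f\leqslant Y$, and is $0$ otherwise.\par
$b)$ Each $w_\cB$ takes its values in the finite set $w(\R^4)$. Its level
sets have bounded complexity and are given by data of length
${\rm O}(\log 2Y)$. It vanishes on degenerate forms and outside
$c_0^{-1}\cB$, which is itself a box.\par
$c)$ The half-sides $A\leqslant B\leqslant C\leqslant D$ of $\cB$ are of one
of the two types
$$
\begin{array}{lll}
{\rm (I)} & (A,B,C,D)\asymp Y^{1/4}(h^{-3/2},h^{-1/2},h^{1/2},h^{3/2}),
& 1\leqslant h\ll Y^{1/6};\\[3pt]
{\rm (II)} & A=0,\quad B=C\asymp\beta,\quad D\asymp Y/\beta^3,
& 1\leqslant\beta\ll Y^{1/4}.
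\end{array}
$$
In particular, $B\geqslant1$ and $(A+1)BCD\ll Y$.}

Here $c_0$ is the constant of proposition 1 for $n=4$ and the complexity
in~$b)$. Let $f$ be integral, with $w(f)\ne0$ and $|\Disc f|\leqslant Y$.
Then $s^2\eta\leqslant Y^{1/6}$. The rows of $g$ have lengths $s$ and
$s(\xi^2+\eta^2)^{1/2}$, and $\eta\geqslant\frac12$. If
$|\xi|\leqslant\frac12$, the coefficient of $x^{3-i}y^i$ in $f$ is therefore
\begin{equation}\label{coeff}
\ll s^3\eta^i\leqslant Y^{1/4}\eta^{i-3/2}.
\end{equation}

Suppose first that $f$ is low or that $a\ne0$. Then \eqref{coeff} applies.
We have $\eta\ll Y^{1/6}$, because $\eta\leqslant2$ or $|a|\geqslant1$. We
sort these forms by the power $h$ of $2$ such that $h\leqslant2\eta<2h$.
Those with a given $h$ lie in a box of type (I).

Suppose next that $f$ is high and $a=0$. The real substitution
$x\mapsto x-\xi y$ makes $\xi$ vanish and does not change $b$, $s$ or
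$\eta$. Hence \eqref{coeff} gives $b\ll Y^{1/4}$. We sort these forms by the
power $\beta$ of $2$ such that $\beta\leqslant|b|<2\beta$. We have
$|c|<4\beta$. From $\Disc f=b^2(c^2-4bd)$ we get
$|4bd|\leqslant c^2+Y/b^2\ll Y/\beta^2$. The forms with a given $\beta$ thus
lie in a box of type (II).

We restrict $w$ to each of these pieces, intersected with its box. The
resulting functions are described by two fixed formulas, with $Y$, the
half-sides and $h$ or $\beta$ as parameters. We then multiply all the boxes
by $c_0$. This proves the proposition.

\medskip
For any of these boxes and any positive integer $q\leqslant X^{{\rm O}(1)}$,
we have
\begin{equation}\label{gcd}
\sum_{\substack{|a|\leqslant A,\ |b|\leqslant B\\ (a,b)\ne(0,0)}}
\gcd(q,a,b)\ \ll\sum_{e\mid q,\ e\leqslant B}
e\Big(\frac Ae+1\Big)\frac Be\ \ll\ X^\eps(A+1)B .
\end{equation}

\subsection*{2.3}{\bf Sums with congruence conditions}

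\stat{Proposition 3}{Let $\cB$ be one of the boxes of proposition 2. Let
$\Lambda_1,\dots,\Lambda_J$ be subgroups of finite index of $\Z^4$, given by
bases of binary length ${\rm O}(\log 2X)$, and let $\Phi$ be a sum of their
indicator functions with given signs. Let $E$ be the number of pairs $(i,f)$
such that $f$ is a non-degenerate form in $\Lambda_i\cap\cB$. Then
$\sum_{f\in\Z^4}w_\cB(f)\Phi(f)$ can be computed in time
$\ll X^\eps\big(J+J^{2/5}E^{3/5}\big)$.}

Let $E_i\ll Y$ be the number of non-degenerate forms in $\Lambda_i\cap\cB$.
We apply proposition 1 with $P=\Disc$ to the lattice $\Lambda_i$, the box
$c_0^{-1}\cB$ and each set on which $w_\cB$ takes a given non-zero value.
Since $\theta_4=3/5$, the total time is $\ll X^\eps\sum_i(1+E_i^{3/5})$. We
conclude by H\"older's inequality.

\stat{Corollary}{The sum of $1/\#\Aut\cO$ over the isomorphism classes of
cubic rings with $0<\pm\Disc\cO\leqslant X$ can be computed in time
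${\rm O}(X^{3/5+\eps})$.}

This follows from lemma 3, on taking $Y=X$, $J=1$ and $\Lambda_1=\Z^4$.

\section*{{\S 3.} Two exact sieve identities}

\subsection*{3.0}{\bf Assumptions and notations}

\smallskip
Let $p$ be a prime and $j\in\{1,2,3\}$. For $\alpha\in{\bf P}^1(\F_p)$, the
integral forms whose reduction modulo $p$ vanishes to order at least $j$ at
$\alpha$ make up a lattice containing $p\Z^4$. We denote by $\rho_j(f,p)$
the number of these $p+1$ lattices which contain $f$. It is $p+1$ if
$p\mid f$, and at most $3$ otherwise. For squarefree $r$, we put
$\rho_j(f,r)=\prod_{p\mid r}\rho_j(f,p)$.

We have $\rho_3(f,p)\ne0$ if and only if $f$ is a scalar multiple of the
cube of a linear form modulo $p$, that is
\begin{equation}\label{triple}
\begin{array}{ll}
3ac\equiv b^2\ \hbox{ and }\ 27a^2d\equiv b^3\pmod p &\hbox{ if } p\nmid3a,\\
b\equiv c\equiv0\pmod p&\hbox{ if } p\mid3a.
\end{array}
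\end{equation}
If $p\nmid f$, then $\rho_2(f,p)$ is $1$ or $0$ according as $p$ divides
$\Disc f$ or not, and $\rho_1(f,p)$ is obtained from $a$ and from the gcd of
$f(x,1)$ and $x^p-x$ in $\F_p[x]$. So each $\rho_j(f,p)$ can be computed in
polynomial time.

In the rest of this section, all forms and rings have non-zero discriminant.
We use the following facts (\cite{BST}, theorem 14, propositions 15 and 16
with their proof, and section 4).\par
$a)$ Call $\alpha\in{\bf P}^1(\F_p)$ {\em special} for $f$ if $p^2\mid a$
and $p\mid b$ once $\alpha$ has been moved to $(1:0)$ by $\GL_2(\Z)$. The
ring $\cO(f)$ is maximal at $p$ if and only if $p\nmid f$ and there is no
special point. In that case, $p$ is totally ramified if and only if
$\rho_3(f,p)\ne0$.\par
$b)$ The overrings of index $p$ of $\cO(f)$ correspond bijectively to the
special points of $f$. The subrings of index $p$ of $\cO(f')$ correspond
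bijectively to the zeros of $f'$ in ${\bf P}^1(\F_p)$. In suitable bases, an
inclusion $\cO(f)\subset\cO(f')$ of index $p$ is given by
$$
f=(p^2a,pb,c,d),\qquad f'=(a,b,c,pd),
$$
the special point being $(1:0)$ and the zero being $(0:1)$.\par
$c)$ We have $\cO(pf')=\Z+p\,\cO(f')$. This subring has index $p^2$, and it
determines $\cO(f')$ inside $\cO(pf')\otimes\Q$.

\smallskip
We call the inclusion in $b)$ {\em simple} if $p\nmid c$. This means that
the zero $(0:1)$ of $f'$ modulo $p$ is simple. It also means that
$\rho_3(f,p)=0$.

\subsection*{3.1}{\bf The identities}

\smallskip
Let $M^\pm(X)$ be the sum of $1/\#\Aut\cO$ over the classes of maximal cubic
rings with $0<\pm\Disc\cO\leqslant X$. Let $M_0^\pm(X)$ be the same sum
restricted to the rings in which no prime is totally ramified. For a
function $\Phi$ on $\Z^4$ and a real number $y$, we write
$$
\langle\Phi\rangle_y=\sum_{f\in\Z^4,\ 0<\pm\Disc f\leqslant y}w(f)\Phi(f).
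$$
The first formula below is a form of the discriminant-reducing identity of
\cite{BST} and \cite{BTT}. The same argument proves both.

\stat{Proposition 4}{Let $\mu$ be the M\"obius function. We have
\begin{align}
M^\pm(X)&=\sum_{m,q}\mu(m)\Big\langle\prod_{p\mid q}
\big(1-\rho_1(\cdot,p)\big)\Big\rangle_{X/(mq)^2},\label{sieve1}\\
M_0^\pm(X)&=\sum_{m,q,r}m\,\mu(qr)\Big\langle\rho_3(\cdot,r)\prod_{p\mid q}
\big(\rho_1(\cdot,p)-\rho_2(\cdot,p)\big)\Big\rangle_{X/(m^2q)^2}.
\label{sieve2}
\end{align}
All indices run over the squarefree positive integers. In \eqref{sieve2}
they are moreover pairwise coprime.}

Fix a prime $p$. Let $i(f)$ be the number of overrings of index $p$ of
$\cO(f)$, and let $i_0(f)$ be the number of those for which the inclusion is
simple. We claim that
\begin{equation}\label{local}
1-i(f)+{\bf 1}_{p\mid f}\big(\rho_1(f/p,p)-1\big)
\quad\hbox{and}\quad
1-\rho_3(f,p)-i_0(f)+p\,{\bf 1}_{p\mid f}
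\end{equation}
are the indicator functions of the conditions ``maximal at $p$'' and
``maximal and not totally ramified at $p$'' respectively.

If $p\mid f$, the special points are the zeros of $f/p$ modulo $p$. Moreover
$\rho_3(f,p)=p+1$ and $i_0(f)=0$. So both expressions vanish. If $p\nmid f$,
there is at most one multiple zero modulo $p$. Hence $i(f)$ is $0$ if the
ring is maximal at $p$, and $1$ otherwise. We then have either
$\rho_3(f,p)=0$ and $i_0(f)=i(f)$, or $\rho_3(f,p)=1$ and $i_0(f)=0$. This
proves the claim.

Each expression in \eqref{local} is a weighted count of the overrings of
$\cO=\cO(f)$ of index $1$, $p$ or $p^2$. The weights depend only on the
completions at $p$ of the two rings. An overring of finite index is the same
as a family of local overrings, almost all of index $1$, and likewise for
subrings. Taking the product over all $p$, we therefore write the global
indicator function as $\sum_{\cO'\supset\cO}\nu(\cO,\cO')$, where $\nu$ is
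the product of the local weights.

We sum this over the classes of $\cO$ with $0<\pm\Disc\cO\leqslant X$, with
weight $1/\#\Aut\cO$. By the orbit-stabilizer formula, the result is a sum
over the isomorphism classes of pairs $\cO\subset\cO'$, each weighted by the
inverse of its number of automorphisms. We may thus sum instead over the
classes of $\cO'$, with weight $1/\#\Aut\cO'$, and then over the subrings
$\cO$ of $\cO'$.

Write now $\cO'=\cO(f)$, and mark a local subring of index $p^j$ by $t^j$.
By $b)$ and $c)$, the sums of the local weights in the two cases are
\begin{gather*}
1-\rho_1t+(\rho_1-1)t^2=(1-t)\big(1+(1-\rho_1)t\big),\\
1-\rho_3-(\rho_1-\rho_2)t+pt^2,
\end{gather*}
where $\rho_j=\rho_j(f,p)$. A subring of index $k$ has discriminant
$k^2\Disc f$. We expand the products over $p$ and apply lemma 3. This gives
\eqref{sieve1} and \eqref{sieve2}.

\section*{{\S 4.} The number of cubic fields}

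\subsection*{4.0}{\bf Assumptions and notations}

\smallskip
In this section and the next, we begin by tabulating the factorizations of
all integers up to a sufficiently large constant times $X^{1/2}$. The sieve
of Eratosthenes does this in time ${\rm O}(X^{1/2+\eps})$.

\subsection*{4.1}{\bf Computation of $M^\pm(X)$}

\smallskip
Consider a term of \eqref{sieve1} and put $k=mq$. The term vanishes if
$k>X^{1/2}$. Otherwise, let $Y$ be the integer part of $X/k^2$. We compute
separately the contribution of each box $\cB$ of proposition 2.

If $k>X^{1/3}$, we run through all the integer points of $\cB$. This takes
time $\ll X^{1+\eps}/k^2$.

If $k\leqslant X^{1/3}$, we expand $\prod_{p\mid q}(1-\rho_1(\cdot,p))$ as a
signed sum of $J=\prod_{p\mid q}(p+2)\ll X^\eps k$ indicator functions of
lattices. Each lattice is given by linear congruences modulo a divisor of
$q$, and we find a basis in polynomial time by the Hermite normal form. We
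have $1+\rho_1(f,p)\leqslant4\gcd(p,a,b)$. By \eqref{gcd}, the number $E$ of
proposition 3 therefore satisfies
$$
E=\sum_{\substack{f\in\cB\cap\Z^4\\ \Disc f\ne0}}\
\prod_{p\mid q}\big(1+\rho_1(f,p)\big)\ll X^\eps(A+1)BCD\ll X^\eps Y .
$$
By proposition 3, the time taken is
$\ll X^\eps\big(k+X^{3/5}k^{-4/5}\big)$.

Each $k$ comes from ${\rm O}(X^\eps)$ pairs $(m,q)$. The total time is thus
$$
\ll X^\eps\sum_{k\leqslant X^{1/3}}\big(k+X^{3/5}k^{-4/5}\big)
+X^{1+\eps}\sum_{k>X^{1/3}}k^{-2}\ \ll\ X^{2/3+\eps}.
$$

\subsection*{4.2}{\bf Proof of theorem 1}

\smallskip
A maximal cubic ring of non-zero discriminant is the ring of integers of a
non-Galois cubic field, of a cyclic cubic field, of $\Q\times F$ with $F$ a
quadratic field, or of $\Q^3$. It has respectively $1$, $3$, $2$ or $6$
automorphisms. Let $N_2^\pm(X)$ be the number of quadratic fields with
$0<\pm\Disc F\leqslant X$. Let $N_{\rm cyc}(X)$ be the number of cyclic
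cubic fields of discriminant at most $X$. Then
\begin{align*}
N^-(X)&=M^-(X)-\tfrac12N_2^-(X),\\
N^+(X)&=M^+(X)-\tfrac12N_2^+(X)+\tfrac23N_{\rm cyc}(X)-\tfrac16 .
\end{align*}

Computing $N_2^\pm(X)$ amounts to counting the squarefree integers up to $X$
or $X/4$ in given classes modulo $4$. The formula
$\mu^2(m)=\sum_{e^2\mid m}\mu(e)$ does this in time
${\rm O}(X^{1/2+\eps})$. The discriminant of a cyclic cubic field is the
square of its conductor. The conductors are the products of $j\geqslant1$
distinct factors, each equal to $9$ or to a prime congruent to $1$ modulo
$3$, and there are $2^{j-1}$ fields for each such product. So
$N_{\rm cyc}(X)$ can be read from the table of 4.0 in time
${\rm O}(X^{1/2+\eps})$. Together with 4.1, this proves theorem 1.

\section*{{\S 5.} The $3$-torsion of quadratic class groups}

\subsection*{5.0}{\bf Assumptions and notations}

\smallskip
In \eqref{sieve2}, the bound on the discriminant does not decrease as $r$
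grows. For large $r$, we must therefore find the forms which contribute
without running through the whole box.

We fix a box $\cB$ of proposition 2 and a squarefree integer $q\leqslant X$.
A pair $(r,f)$ is called {\em admissible} if $r$ is squarefree and prime to
$q$, if $f$ is a non-degenerate integral form in $\cB$, and if
$\rho_3(f,r)\ne0$. Its {\em mass} is the positive integer
$\rho_3(f,r)\gcd(q,\ct(f))$.

\subsection*{5.1}{\bf Forms with a triple zero}

\stat{Proposition 5}{Let $R\geqslant1$. The admissible pairs with
$r\geqslant R$ have total mass $\ll X^\eps\big(Y/R+Y^{2/3}\big)$. They can
be listed in time $\ll X^\eps\big(Y/R+Y^{2/3}\big)$.}

We compare $r$ with the third half-side $C$ of the box.

\smallskip
$a)$ {\em Pairs with $r\leqslant C$.} Fix $r$ and $(a,b)\ne(0,0)$. For
$p\mid r$, consider the sum of $\rho_3(f,p)$ over the classes of $(c,d)$
modulo $p$. By \eqref{triple}, it is at most $3$ if $p\nmid a$. It is $0$ if
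$p\mid a$ and $p\nmid b$, and it is $2p$ if $p$ divides both $a$ and $b$. In
all cases it is at most $3\gcd(p,a,b)$.

As $r\leqslant C\leqslant D$, each class modulo $r$ contains
${\rm O}(CD/r^2)$ pairs $(c,d)$ with $|c|\leqslant C$ and $|d|\leqslant D$.
By \eqref{gcd}, the mass of the admissible pairs with this value of $r$ is
$$
\ll X^\eps\frac{CD}{r^2}\sum_{(a,b)\ne(0,0)}\gcd(qr,a,b)
\ll X^\eps\frac Y{r^2}\,\cdot
$$

To list these pairs, we run through the ${\rm O}((A+1)B)={\rm O}(Y/r^2)$
values of $(a,b)$. For each of them, either the conditions \eqref{triple}
have no solution, or they prescribe $c$ modulo $r$ and $d$ modulo
$r/\gcd(r,3a)$. The time taken is therefore also $\ll X^\eps Y/r^2$. Summing
over $r\geqslant R$, we get the bound $X^\eps Y/R$.

\smallskip
$b)$ {\em Pairs with $r>C$.} If $\cB$ has type (II), there are none. Indeed
$a=0$, so \eqref{triple} forces $r$ to divide $b$, whereas
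$0<|b|\leqslant C$. We thus assume that $\cB$ has type (I). Then
$C\gg Y^{1/4}$. The number $Z=Y^{1/2}/\max(R,C)$ satisfies
\begin{equation}\label{Z}
Z^2\ll Y^{1/2},\qquad Y^{1/2}Z\leqslant Y/R .
\end{equation}

We sort the forms by the direction of their Hessian, as Bhargava and
Shnidman do in \cite{BS}. The Hessian of $f$ is the quadratic form with
coefficients
$$
H_f=(b^2-3ac,\ bc-9ad,\ c^2-3bd).
$$
Its discriminant is $-3\Disc f$. It vanishes modulo $p$ when
$\rho_3(f,p)\ne0$, since the Hessian of the cube of a linear form is zero.
For a triple $H=(u,v,t)$, put $\|H\|=\max(h|u|,|v|,|t|/h)$, with $h$ as in
proposition~2. We have $\|H_f\|\ll Y^{1/2}$ for $f\in\cB$.

Let $(r,f)$ be admissible, with $r\geqslant\max(R,C)$. Write $f=ef_0$ with
$e=\ct(f)$, and $H_{f_0}=e'H$ with $e'\geqslant1$ and $H=(u,v,t)$ a
primitive integral triple. Then $H_f=e^2e'H$. As $r$ is squarefree, it
divides $ee'$. The discriminant of $H$ is not zero, so $(u,v)\ne(0,0)$.
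Hence
\begin{equation}\label{range}
1\leqslant\|H\|\ll Z/e .
\end{equation}
For $z\geqslant1$, the number of integral triples with $\|H\|\leqslant z$ is
\begin{equation}\label{count}
\ll(z/h+1)\cdot z\cdot zh=z^3+z^2h .
\end{equation}

Substituting the coefficients of the Hessian, one checks that $f_0$ belongs
to the lattice $\Lambda_H$ of integer solutions $(a,b,c,d)$ of
$$
3ta-vb+uc=0,\qquad tb-vc+3ud=0 .
$$
The minors of this system in the columns $(c,d)$, $(b,c)$ and $(a,b)$ are
$3u^2$, $v^2-ut$ and $3t^2$. Since $H$ is primitive, their gcd divides $3$.
In particular, $\Lambda_H$ has rank $2$. The minors of a basis of
$\Lambda_H$ are, up to sign, the complementary minors of the system divided
by the gcd of all its minors. We rescale the coordinates so that $\cB$
becomes $[-1,1]^4$. The covolume of $\Lambda_H$ in its plane is then at
least
$$
\frac13\max\Big(\frac{3u^2}{AB},\ \frac{|v^2-ut|}{AD},\
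\frac{3t^2}{CD}\Big)
\gg\frac{\max(h^2u^2,\ |v^2-ut|,\ t^2/h^2)}{Y^{1/2}}
\gg\frac{\|H\|^2}{Y^{1/2}}\,\cdot
$$

A plane lattice of covolume $\Delta$ has ${\rm O}(1+\sigma^2/\Delta)$
primitive vectors of length at most $\sigma$, and they can be listed in that
many steps from a Gauss reduced basis $(b_1,b_2)$. Indeed, if
$|b_2|>\sigma$, only $\pm b_1$ can occur. Otherwise, there are only
${\rm O}(\sigma^2/(|b_1||b_2|))$ lattice points to examine. So the number of
primitive vectors of $\Lambda_H$ in $e^{-1}\cB$ is
$\ll1+Y^{1/2}/(e\|H\|)^2$.

A given $f$ occurs in ${\rm O}(X^\eps)$ admissible pairs, as $r\mid ee'$.
Each of them has mass $\ll X^\eps e$, as $r$ and $q$ are coprime. We use
\eqref{range}, and apply \eqref{count} to dyadic ranges of $\|H\|$. The
total mass is then
\begin{align*}
&\ll X^\eps\sum_{e\ll Z}e\sum_{1\leqslant\|H\|\ll Z/e}
\Big(1+\frac{Y^{1/2}}{e^2\|H\|^2}\Big)\\
&\ll X^\eps\big(Z^3+Z^2h+Y^{1/2}Z+Y^{1/2}h\big).
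\end{align*}
By \eqref{Z} and the bound $h\ll Y^{1/6}$, this is
$\ll X^\eps(Y/R+Y^{2/3})$.

To list the pairs, we run through the integers $e$ and the primitive triples
$H$ satisfying \eqref{range}, and then through the primitive vectors $f_0$
of $\Lambda_H$ in $e^{-1}\cB$. We keep the non-degenerate $f_0$ whose
Hessian is a positive multiple $e'H$ of $H$. In this way each form $f=ef_0$
is met at most once. Since $ee'\ll Y^{1/2}$, the table of 4.0 gives the
divisors $r$ of $ee'$, and we test each of them. The time taken is bounded
by the last displayed sum. This proves proposition 5.

\subsection*{5.2}{\bf Proof of theorem 2}

\smallskip
We evaluate \eqref{sieve2}. The integer $k=m^2q$ determines $m$ and $q$, and
only the values $k\leqslant X^{1/2}$ contribute. Fix such a $k$. Let $Y$ be
the integer part of $X/k^2$, let $\cB$ be one of the corresponding boxes,
and put $R_0=X^{1/3}/k$. We shall show that the contribution of $k$ and
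$\cB$ can be computed in time $\ll X^{2/3+\eps}/k$.

For the terms with $r>R_0$, we list the admissible pairs by proposition~5,
with $R=\max(1,R_0)$, and add their contributions one by one. The time taken
is
$$
\ll X^\eps\big(Y/R_0+Y^{2/3}\big)\ll X^{2/3+\eps}/k .
$$

We group the terms with $r\leqslant R_0$ into ranges $R\leqslant r<2R$,
where $R$ is a power of $2$ with $1\leqslant R\leqslant R_0$. The sum over
such a range of the functions
$$
\mu(qr)\,\rho_3(\cdot,r)\prod_{p\mid q}
\big(\rho_1(\cdot,p)-\rho_2(\cdot,p)\big)
$$
expands as a signed sum of $J\ll X^\eps kR^2$ indicator functions of
lattices. We have $\rho_1(f,p)+\rho_2(f,p)\leqslant4\gcd(p,\ct(f))$. The
number $E$ of proposition 3 is therefore at most ${\rm O}(X^\eps)$ times the
mass of the admissible pairs with $r\geqslant R$. Since
$R\leqslant R_0\ll Y^{1/3}$, proposition 5 gives $E\ll X^\eps Y/R$. By
proposition 3, the range takes time
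$$
\ll X^\eps\big(kR^2+(kR^2)^{2/5}(Y/R)^{3/5}\big)
\ll X^\eps\big(kR_0^2+k^{2/5}R_0^{1/5}Y^{3/5}\big)\ll X^{2/3+\eps}/k .
$$
There are ${\rm O}(\log 2X)$ ranges and ${\rm O}(\log 2X)$ boxes. Summing
over $k$, we obtain $M_0^\pm(X)$ in time ${\rm O}(X^{2/3+\eps})$.

\smallskip
By class field theory, the cubic fields with no totally ramified prime are
those whose discriminant is that of a quadratic field $F$. They are not
Galois, and there are $(\#{\rm Cl}(F)[3]-1)/2$ of them for each $F$ (see
\cite{BST}, section 8.1). The ring of integers of $\Q\times F$ contributes a
further $\frac12$ to $M_0^\pm(X)$, and $\Z^3$ contributes $\frac16$ to
$M_0^+(X)$. Hence
$$
T^-(X)=2M_0^-(X),\qquad T^+(X)=2M_0^+(X)-\tfrac13 ,
$$
and theorem 2 follows.

\end{document}
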